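\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HasCASL}{\textsc{HasCasl}\xspace}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Tot}{{\textstyle\int}}
\newcommand{\pfun}{\rightharpoonup}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\node}{\mathit{sup}}

\begin{document}

\title[Inductive Types without Unique Choice]{Inductive Types without
  Unique Choice:\\ the Boundary at $\varepsilon_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which inductive datatypes can be constructed in
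  intuitionistic higher order logic of partial functions without
  unique choice, the logic of HasCASL. In a partial cartesian closed
  category with equality, finite coproducts and a natural numbers
  object, a dependent polynomial functor has an initial algebra
  preserved by all logical functors iff its chain of ranked trees
  stabilises at an ordinal below $\varepsilon_0$. If it does not, the
  functor lacks even a weakly initial algebra in an explicit logical
  extension, the same for all functors. In particular, a quasitopos
  with a natural numbers object need have neither countably branching
  well-founded trees nor lazy lists; this answers two questions of
  Schr\"oder. We also prove a corresponding characterisation for
  quasitoposes with disjoint coproducts when quotients are admitted as
  a means of construction.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent In standard higher order logic, inductive datatypes need not
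be postulated, since they can be built from the natural numbers.
Categorically, a topos with a natural numbers object (nno) has all
$W$-types~\cite{PS78,MP00}, and hence initial algebras for all
dependent polynomial functors~\cite{GH03}. The construction obtains
recursive functions from their graphs, and so depends on unique
choice. This principle fails in quasitoposes and is absent from the
logic of the specification language \HasCASL.

Schr\"oder~\cite[Theorem~5.9]{Sch08} proved that every partial
cartesian closed category (pccc) with equality, finite coproducts and
nno nevertheless has initial algebras for finitely branching
polynomial functors, and final coalgebras for a larger class. He left
open whether infinitely branching datatypes, or general $W$-types,
exist in this setting~\cite[Remark~5.12]{Sch08}, and raised the same
question for datatypes with lazy constructors. The later existence
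theorems known to us rest on other resources, namely toposes with
universes~\cite{PS21}, cocomplete categories~\cite{vdB26}, or a
primitive type of sizes~\cite{LOB26}, and do not decide these
questions.

We show that the answer to both questions is negative, and we identify
the exact class of datatypes to which the existence theorem extends.
To a signature we associate the type of trees equipped with a
labelling by ordinals that starts with $\beta$ at the root and
decreases along edges. The signature \emph{stabilises at $\beta$} if
every labelling starting with $\beta+1$ can be transformed into one
starting with $\beta$. Our main result, Theorem~\ref{thm:main}, says
that a signature has an initial algebra in every logical extension of
the given category iff it stabilises at some $\beta<\eps$. It holds
under the hypotheses of Schr\"oder's theorem; the nno may be
non-standard, and coproducts need not be disjoint. The positive half
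covers many infinitely branching datatypes. The negative half holds
although the logic is fully impredicative, and persists if one assumes
excluded middle and choice for all types in the signature.

Both halves draw on the proof theory of arithmetic. Initial algebras
are constructed by means of Gentzen's derivation of transfinite
induction below $\eps$~\cite{Gen43}. For the converse, we build a
category whose objects are filtered by vectors of ordinals, with one
coordinate for each type level. The use of such vectors goes back to
Howard's analysis of G\"odel's~$T$~\cite{How70}.

Section~\ref{sec:pccc} fixes the setting, and
Sect.~\ref{sec:trees} introduces ranked trees. The extension by
ordinal bounds is constructed in Sect.~\ref{sec:bounds}. We prove the
main theorem in Sect.~\ref{sec:cons} and apply it in
Sect.~\ref{sec:appl}. Section~\ref{sec:quot} deals with quotients.

\section{Partial Cartesian Closed Categories}\label{sec:pccc}

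\noindent A \emph{pccc with equality} is a finitely complete category
in which regular monomorphisms compose and which has \emph{partial
  function types} $X\pfun Y$: morphisms $U\to(X\pfun Y)$ correspond
naturally to morphisms into $Y$ defined on a regular subobject of
$U\times X$. A \emph{quasitopos} is a finitely cocomplete pccc with
equality. Adapting terminology from~\cite{MPR21}, we call a pccc with
equality \emph{arithmetic} if it has finite coproducts and an nno $N$.
A functor between arithmetic pccc's is \emph{logical} if it preserves
finite limits, finite coproducts, partial function types and the nno.
Throughout, $\BC$ is an arithmetic pccc, small with respect to some
universe.

\subsection{The internal language}
We use the following published facts.
\begin{enumerate}[$\bullet$]
\item The regular subobjects are classified by $\Omega=(1\pfun1)$ and
  model intuitionistic higher order logic~\cite{Sch04,Sch06}.
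  \emph{Formulas} are always interpreted in this logic.
\item $\BC$ is locally cartesian closed, with dependent products
  constructed as regular subobjects of partial function
  types~\cite{Sch04}.
\item Coproducts are disjoint iff $0\to1$ is regular, i.e.\ iff the
  subobject $\bot$ of $1$ defined by falsity is
  initial~\cite[Proposition~5.2]{Sch08}.
\item For every family $(B_a)_{a:A}$, the functor
  $X\mapsto\sum_{a:A}X^{B_a}$ has a final
  coalgebra~\cite[Remark~5.11]{Sch08}; see also~\cite{BDM07}.
\end{enumerate}
Logical functors preserve $\Omega$, the interpretation of formulas,
and dependent sums and products.

We thus have extensional dependent type theory at our disposal. A
\emph{family} $C(y)$ over $Y$ is a morphism into $Y$, and formulas are
special families. A \emph{term} $C(y)\to C'(y)$ is a morphism of
families over the object of all free variables, restricted by any
stated side conditions. Terms may be defined by recursion over $N$.
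Since coproducts are stable under pullback, they may also be defined by
cases on a morphism into $1+1$. We never extract witnesses from
existential formulas, and we do not assume a term $\bot\to C$ for
arbitrary families~$C$.

\subsection{Ordinals below $\eps$}
Fix a standard primitive recursive bijective coding of Cantor normal
forms below $\eps$, and write $O$ for $N$ regarded as the type of
these notations. Order, sum, product and $\xi\mapsto\omega^\xi$ are
primitive recursive. Their elementary laws hold in $\BC$, whose logic
contains Heyting arithmetic. The letters $\gamma,\delta,\eta,\xi$ are
internal variables of type $O$. The letters $\beta,\zeta$ denote
\emph{external} ordinals below $\eps$, identified with their numerals.

For a family $C$ over $O$, put
$C^{<}(\gamma)=\prod_{\delta<\gamma}C(\delta)$. Call $C$
\emph{progressive} if there are terms $C^{<}(\gamma)\to C(\gamma)$ and
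$\bot\to C(\gamma)$. The next lemma is Gentzen's
argument~\cite{Gen43}, read for families.

\begin{lem}\label{lem:gentzen}
  If $C$ is progressive and $\beta<\eps$, then $C^{<}(\beta)$, and
  hence $C(\beta)$, has a global element.
\end{lem}
\begin{proof}
  We first show that
  \[
    C'(\xi)=\prod_{\gamma:O}\bigl(C^{<}(\gamma)\to
    C^{<}(\gamma+\omega^\xi)\bigr)
  \]
  is progressive. The term $\bot\to C'(\xi)$ comes from that for $C$.
  Suppose given elements of $(C')^{<}(\xi)$ and $C^{<}(\gamma)$, and
  let $\delta<\gamma+\omega^\xi$. If $\delta<\gamma$, we have an
  element of $C(\delta)$ already; if $\delta=\gamma$, we obtain one by
  progressivity. If $\delta>\gamma$, we compute primitive recursively
  $\eta<\xi$ and $n:N$ such that $\delta<\gamma+\omega^\eta\cdot n$.
  Applying the given element of $C'(\eta)$ $n$ times, by recursion
  over $N$, yields an element of $C^{<}(\gamma+\omega^\eta\cdot n)$,
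  and thus of $C(\delta)$.

  The lemma holds for $\beta=0$ because $\delta<0$ implies $\bot$.
  Suppose that it holds for $\beta$ and all progressive families. Then
  $C'(\beta)$ has a global element, and taking $\gamma=0$ gives one of
  $C^{<}(\omega^\beta)$. The ordinals
  $0,\omega^0,\omega^{\omega^0},\dots$ are cofinal in $\eps$.
\end{proof}

\section{Datatypes and Ranked Trees}\label{sec:trees}

\noindent A \emph{signature} $\CS$ in $\BC$ consists of an object $I$
of sorts, a family $(A_i)_{i:I}$ of constructors with total object
$A$, a family $(B_a)_{a:A}$ of arities with total object $B$, and a
morphism $s:B\to I$ assigning sorts to argument positions. Its
algebras and coalgebras are those of the dependent polynomial
functor~\cite{GH03}
\[
  (PX)_i=\sum_{a:A_i}\ \prod_{b:B_a}X_{s(b)}
\]
on $\BC/I$. Initial algebras in the case $I=1$ are $W$-types. A
\emph{fixed point} is an algebra with invertible structure map, which
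we denote by $\node$. An algebra is \emph{weakly initial} if it has a
homomorphism into every algebra.

\begin{lem}\label{lem:final}
  Every signature has a final coalgebra $M$.
\end{lem}
\begin{proof}
  Let $M_0$ be the final coalgebra of the signature with the sorts
  forgotten, and let the sort of a tree in $M_0$ be that of its root
  label. By higher order quantification, there is a largest regular
  subobject $M$ of $M_0$ such that for every $t$ in $M$ and every
  argument position $b$ of its root, the $b$-th child of $t$ is in $M$
  and has sort $s(b)$. This is a $P$-coalgebra. The unique unsorted
  homomorphism from a $P$-coalgebra into $M_0$ preserves sorts, and
  the formula defining its image has the stated closure property. So
  it factors through~$M$.
\end{proof}

\noindent By Lambek's lemma, $M$ is a fixed point. Put
$K(a)=(\bot\times B_a\to0)$. This family is terminal if coproducts are
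disjoint, and can then be ignored. Consider the signature with sorts
$M\times O$ in which a constructor of sort $(\node(a,f),\gamma)$
consists of an element of $K(a)$ and a function
$d:B_a\to\{\delta\mid\delta<\gamma\}$. It has arity $B_a$, and its
$b$-th argument has sort $(f\,b,d\,b)$. The final coalgebra of this
signature is a family $L$ over $M\times O$ with
\begin{equation}\label{eq:L}
  L(\node(a,f),\gamma)\;\cong\;K(a)\times
  \prod_{b:B_a}\ \sum_{\delta<\gamma}L(f\,b,\delta).
\end{equation}
We call the elements of $L(t,\gamma)$ \emph{$\gamma$-rankings} of $t$.
They are the decreasing labellings mentioned in the introduction.

\begin{defi}
  The signature $\CS$ \emph{stabilises at $\beta$} if there is a term
  $L(t,\beta+1)\to L(t,\beta)$, where $t:M$.
\end{defi}

\noindent The following lemma uses only that $M$ is a fixed point and
that $L$ satisfies~\eqref{eq:L}.

\begin{lem}\label{lem:L}
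  \begin{enumerate}[\upshape(a)]
  \item There is a term $L(t,\gamma)\to L(t,\gamma')$ for
    $\gamma\le\gamma'$.
  \item There is a term
    $\prod_{b:B_a}L(f\,b,\gamma)\to L(\node(a,f),\gamma+1)$.
  \item Let $C$ be a family over $M\times O$ with a \emph{step term}
    \[
      \prod_{b:B_a}\ \sum_{\delta<\gamma}C(f\,b,\delta)\;\to\;
      C(\node(a,f),\gamma).
    \]
    Then there is a term $L(t,\beta)\to C(t,\beta)$ for every
    $\beta<\eps$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \emph{(a):} Immediate from~\eqref{eq:L}.

  \emph{(b):} Only the component in $K(a)$ needs an argument. Assume
  $\bot$, let $b:B_a$, and let $a'$ be the root label of $f\,b$. The
  ranking of $f\,b$ contains an element of $K(a')$. As $\bot$ implies
  the formula $a=a'$, we can apply this element to $b$ and obtain an
  element of $0$.

  \emph{(c):} Put
  $D(\gamma)=\prod_{t:M}(L(t,\gamma)\to C(t,\gamma))$. The step term
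  and~\eqref{eq:L} give a term $D^{<}(\gamma)\to D(\gamma)$. Under the
  assumption $\bot$, a ranking of $\node(a,f)$ provides a map
  $B_a\to0$, so that the domain of the step term has an element. This
  gives $\bot\to D(\gamma)$. Now apply Lemma~\ref{lem:gentzen}.
\end{proof}

\noindent The graph of a recursive function can be defined as in a
topos. Rankings will serve to turn it into a function.

\begin{lem}\label{lem:graph}
  Let $T$ be a fixed point and $(X,\alpha)$ an algebra. Let $G$ be the
  least regular subobject of $T\times_IX$ such that
  \begin{equation}\label{eq:G}
    (\forall b:B_a.\,G(f\,b,g\,b))\;\Rightarrow\;
    G(\node(a,f),\alpha(a,g)).
  \end{equation}
  Then $G$ is single-valued, and is contained in the graph of every
  homomorphism $T\to X$.
\end{lem}
\begin{proof}
  The graph of a homomorphism satisfies~\eqref{eq:G}, whence the second
  claim. By minimality of $G$ and injectivity of $\node$, the formula
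  $G(\node(a,f),x')$ implies that $x'=\alpha(a,g')$ for some $g'$ with
  $\forall b.\,G(f\,b,g'\,b)$. Therefore the relation between $t$ and
  $x$ defined by $\forall x'.\,G(t,x')\Rightarrow x=x'$
  satisfies~\eqref{eq:G}, and so contains $G$.
\end{proof}

\section{Predicates with Ordinal Bounds}\label{sec:bounds}

\noindent We extend $\BC$ by equipping its objects with predicates of
a new kind. The passage from a hyperdoctrine~\cite{Law69} to its total
category, and the accompanying lifting of functors, are standard
(cf.~\cite{HJ98}). We verify the form that we need.

\begin{defi}
  A \emph{logic} $\CH$ over $\BC$ assigns to each object $Y$ a Heyting
  prealgebra $(\CH(Y),\vdash)$ of \emph{predicates}, and to each
  morphism $f$ a Heyting homomorphism $f^*$ in the opposite direction,
  functorially up to equivalence. We write $\phi(f\,x)$ for $f^*\phi$.
  We require adjoints $\exists_f\dashv f^*\dashv\forall_f$ satisfying
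  the Beck--Chevalley condition for all pullbacks, and moreover:
  \begin{enumerate}[$\bullet$]
  \item \emph{Cover:} $\top\vdash\bigvee_j\exists_{\mathit{in}_j}\top$
    for the injections $\mathit{in}_j$ of every finite, possibly
    empty, coproduct.
  \item \emph{Induction:} if $\phi\in\CH(N)$, $\top\vdash\phi(0)$ and
    $\phi(n)\vdash\phi(n+1)$, then $\top\vdash\phi$.
  \end{enumerate}
  The category $\Tot\CH$ has as objects the pairs $(Y,\phi)$ with
  $\phi\in\CH(Y)$. Its morphisms $(X,\phi)\to(Y,\psi)$ are those
  $f:X\to Y$ for which $\phi\vdash f^*\psi$. We put
  $\nabla Y=(Y,\top)$.
\end{defi}

\begin{lem}\label{lem:total}
  Let $\CH$ be a logic over $\BC$.
  \begin{enumerate}[\upshape(a)]
  \item $\Tot\CH$ is an arithmetic pccc, $\nabla$ is a full logical
    embedding, and the forgetful functor $\Tot\CH\to\BC$ is logical.
  \item If $\BC$ is a quasitopos, then so is $\Tot\CH$, and the
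    forgetful functor preserves coequalisers. So does $\nabla$,
    provided that $\top\vdash\exists_e\top$ for all regular
    epimorphisms $e$.
  \item An algebra for $\nabla\CS$ is an $\CS$-algebra $(X,\alpha)$
    together with a predicate $\phi\in\CH(X)$ such that
    $\forall b:B_a.\,\phi(g\,b)\vdash\phi(\alpha(a,g))$.
  \end{enumerate}
\end{lem}
\begin{proof}
  A finite limit is the limit in $\BC$, with the conjunction of the
  predicates pulled back along the projections. A finite colimit that
  exists in $\BC$ lifts by taking the disjunction of the existential
  images along the injections. In particular, equalisers have the form
  $(S,\phi|_S)\to(Y,\phi)$ with $S$ regular in $Y$. Conversely, each
  such morphism is the equaliser of the morphisms
  $(Y,\phi)\to\nabla\Omega$ given by truth and by the characteristic
  map of $S$. Hence regular monomorphisms compose.

  The partial function type from $(X,\phi)$ to $(Y,\psi)$ is
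  $X\pfun Y$ with the predicate
  \[
    \theta(g)=\forall x\in\operatorname{dom}g.\,
    (\phi(x)\Rightarrow\psi(g\,x)),
  \]
  where we quantify along the projection from the domain of
  evaluation. Indeed, let $f$ be defined on a regular subobject $S$ of
  $U\times X$, let $\lambda f$ be its transpose, and let
  $\chi\in\CH(U)$. Then $S$ is the pullback of the domain of
  evaluation along $\lambda f$. By Beck--Chevalley,
  $\chi\vdash(\lambda f)^*\theta$ holds iff
  $\chi(u)\land\phi(x)\vdash\psi(f(u,x))$ over $S$.

  Given a global element and an endomorphism of $(X,\phi)$, the
  iteration $h:N\to X$ satisfies $\top\vdash h^*\phi$ by Induction.
  Thus $\nabla N$ is an nno. The preservation claims can be read off
  from these descriptions, using Cover for the preservation of
  coproducts by $\nabla$. Finally, $P(X,\phi)$ is a regular subobject
  of $\nabla A\times(\nabla B\pfun(X,\phi))$. It is therefore $PX$
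  with the predicate $\forall b:B_a.\,\phi(g\,b)$, which proves~(c).
\end{proof}

\noindent We now define the logic that matters for us. Order the
vectors $w=(w_0,\dots,w_k):O^{k+1}$ componentwise, and put
\[
  w\oplus\eta=(w_0,\dots,w_{k-1},\,w_k+\omega^\eta).
\]
This operation, which we associate to the left, is monotone in both
arguments and satisfies
\begin{equation}\label{eq:oplus}
  w\le w\oplus\eta,\qquad
  w\oplus\eta\oplus\eta'\le w\oplus\xi\quad\text{if }\eta,\eta'<\xi.
\end{equation}

\begin{defi}
  Let $k$ be an external natural number. A \emph{predicate of level
    $k$} on $Y$ is a family $R(y,w)$ over $Y\times O^{k+1}$ which is
  \emph{monotone}, i.e.\ admits a term $R(y,w)\to R(y,w')$ for
  $w\le w'$. We regard it also as a predicate of level $k+1$, and
  inductively of every higher level, by
  \begin{equation}\label{eq:raise}
    R(y,(w,\eta))=R(y,w\oplus\eta).
  \end{equation}
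  Let $\CH^\sharp(Y)$ consist of the predicates of all levels on $Y$.
  Put $R\vdash R'$ if there are $m$, at least the levels of $R$ and
  $R'$, an ordinal $\zeta<\eps$, and a term
  \[
    R(y,v)\to R'(y,v\oplus\zeta)\qquad(v:O^{m+1}).
  \]
  We then call $(m,\zeta)$ a \emph{bound} for the entailment.
\end{defi}

\begin{lem}\label{lem:level}
  If $R\vdash R'$, then this entailment has a bound $(m,\zeta)$ for
  every $m$ that is at least the levels of $R$ and $R'$. In a bound,
  $\zeta$ may be increased.
\end{lem}
\begin{proof}
  The last claim holds by monotonicity. Let $m$ be at least both
  levels, and let $v:O^{m+1}$. If $(m,\zeta)$ is a bound, then so is
  $(m+1,\zeta)$: since $\eta,\zeta<\eta+\omega^\zeta$, we have terms
  \[
    R(y,v\oplus\eta)\to R'(y,v\oplus\eta\oplus\zeta)\to
    R'(y,v\oplus(\eta+\omega^\zeta))=R'(y,(v,\eta)\oplus\zeta).
  \]
  If $(m+1,\zeta)$ is a bound, then so is $(m,\omega^\zeta)$, by
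  \[
    R(y,v)\to R(y,v\oplus0)=R(y,(v,0))\to R'(y,(v,\omega^\zeta))
    =R'(y,v\oplus\omega^\zeta).\qedhere
  \]
\end{proof}

\begin{prop}\label{prop:logic}
  With reindexing by pullback, $\CH^\sharp$ is a logic over $\BC$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:level}, finitely many entailments always have a
  common bound. Reflexivity and transitivity then follow
  from~\eqref{eq:oplus}. Define $\top$, $\bot$, $\land$, $\lor$,
  $\exists_f$, $\forall_f$ at a common level, pointwise in $w$, as the
  families $1$, $0$, $\times$, $+$, $\sum_f$, $\prod_f$. These
  operations preserve monotonicity and commute with~\eqref{eq:raise}.
  Since a bound does not depend on $y$, their universal properties,
  the Beck--Chevalley condition and Cover are inherited from families
  in $\BC$.

  \emph{Implication.} For $R,R'$ of level $k$, define a predicate of
  level $k+1$ by
  \[
    (R\Rightarrow R')(y,(w,\eta))=
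    \prod_{w'\ge w}\bigl(R(y,w')\to R'(y,w'\oplus\eta)\bigr).
  \]
  It is monotone, and its formation commutes with reindexing. Suppose
  given elements of $(R\Rightarrow R')(y,(w,\eta))$ and of
  $R(y,(w,\eta))=R(y,w\oplus\eta)$. Taking $w'=w\oplus\eta$ yields an
  element of $R'(y,w\oplus\eta\oplus\eta)$, and hence of
  \[
    R'(y,w\oplus(\eta+1))=R'(y,(w,\eta)\oplus0).
  \]
  So $(R\Rightarrow R')\land R\vdash R'$, with bound $(k+1,0)$.

  Conversely, let $S\land R\vdash R'$ with bound $(m,\zeta)$, where
  $m>k$. Write $v:O^{m+1}$ as $(w,u)$ with $w:O^{k+1}$ and
  $u:O^{m-k}$, so that $v\oplus\zeta=(w,u\oplus\zeta)$. Let $|u|:O$ be
  the result of repeatedly replacing the last two coordinates
  $\gamma,\eta$ of $u$ by $\gamma+\omega^\eta$ until one coordinate
  remains. By~\eqref{eq:raise}, a predicate of level $k+1$ reads
  $(w,u)$ as $(w,|u|)$, and one of level $k$ reads it as
  $w\oplus|u|$. Suppose given an element of $S(y,(w,u))$, a vector
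  $w'\ge w$, and an element of $R(y,w')$. Monotonicity gives elements
  of
  \[
    S(y,(w',u))\qquad\text{and}\qquad R(y,w'\oplus|u|)=R(y,(w',u)).
  \]
  The assumed entailment turns these into an element of
  \[
    R'(y,(w',u\oplus\zeta))=R'(y,w'\oplus|u\oplus\zeta|).
  \]
  As $|u\oplus\zeta|$ does not depend on $w'$, we have defined a term
  \[
    S(y,v)\to(R\Rightarrow R')(y,(w,|u\oplus\zeta|))
    =(R\Rightarrow R')(y,v\oplus\zeta).
  \]
  Thus $S\vdash R\Rightarrow R'$.

  \emph{Induction.} Let $R\in\CH^\sharp(N)$ have level $k$, and let
  $(k,\zeta)$ be a common bound for $\top\vdash R(0)$ and
  $R(n)\vdash R(n+1)$. Recursion over $n$ gives elements of
  \[
    R\bigl(n,(w_0,\dots,w_{k-1},\,w_k+\omega^\zeta\cdot(n+1))\bigr),
  \]
  and hence of $R(n,w\oplus(\zeta+1))$. So $\top\vdash R$, with bound
  $(k,\zeta+1)$.
\end{proof}

\noindent We write $\BC^\sharp=\Tot\CH^\sharp$. By
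Lemma~\ref{lem:total}, this is an arithmetic pccc containing $\BC$ via
the full logical embedding $\nabla$, and it is a quasitopos if $\BC$
is one.

\section{Conservativity of Datatypes}\label{sec:cons}

\noindent The fold operator of a \HasCASL datatype is polymorphic. An
implementation of the datatype by an existing type must therefore
remain initial when further types are
added~\cite[Sect.~1.2]{Sch08}. Condition~(b) below is the categorical
form of this requirement, and we call a signature satisfying it
\emph{conservative} over $\BC$.

\begin{thm}\label{thm:main}
  Let $\BC$ be a pccc with equality, finite coproducts and nno. For a
  signature $\CS$ in $\BC$, the following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item $\CS$ stabilises at some $\beta<\eps$.
  \item $\CS$ has an initial algebra in $\BC$ which is preserved by
    all logical functors.
  \item For every logical functor $F:\BC\to\BD$, the signature $F\CS$
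    has an initial algebra in $\BD$.
  \item The signature $\nabla\CS$ has a weakly initial algebra in
    $\BC^\sharp$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

  \emph{(a)$\Rightarrow$(b):} Put $Z=\sum_{t:M}L(t,\beta)$, with
  projection $p:Z\to M$. Lemma~\ref{lem:L}(b), followed by
  stabilisation, gives a term
  \begin{equation}\label{eq:Z}
    \prod_{b:B_a}L(f\,b,\beta)\to L(\node(a,f),\beta).
  \end{equation}
  This is an algebra structure $\sigma$ on $Z$ for which $p$ is a
  homomorphism.

  Let $(X,\alpha)$ be an algebra, and let $G$ be the relation between
  $M$ and $X$ from Lemma~\ref{lem:graph}. By~\eqref{eq:G}, the map
  $\alpha$ provides a step term for the family
  $C(t,\gamma)=\{x\mid G(t,x)\}$. Lemma~\ref{lem:L}(c) thus yields a
  morphism $h:Z\to X$ with $G(p\,z,h\,z)$ for all $z$. For $(a,g):PZ$,
  the tree $p(\sigma(a,g))=\node(a,p\circ g)$ is related by $G$ both to
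  $h(\sigma(a,g))$ and to $\alpha(a,h\circ g)$. Since $G$ is
  single-valued, $h$ is a homomorphism. So $Z$ is weakly initial.

  Let $W$ be the least regular subalgebra of $Z$, defined by
  quantification over $\Omega^Z$. It is again weakly initial. The
  equaliser of two homomorphisms out of $W$ is a regular subalgebra of
  $Z$, and hence is all of $W$. Thus $W$ is initial.

  If $F$ is logical, then $FM$ is a fixed point for $F\CS$, the family
  $FL$ satisfies~\eqref{eq:L} and~\eqref{eq:Z}, and $FW$ is the least
  regular subalgebra of $FZ$. Nothing else was used above, so $FW$ is
  initial as well.

  \emph{(d)$\Rightarrow$(a):} Let the algebra $(V,\alpha)$ with
  predicate $R$ of level $k$ be weakly initial. By
  Lemmas~\ref{lem:total}(c) and~\ref{lem:level}, there are
  $\zeta<\eps$ and a term
  \begin{equation}\label{eq:R}
    \prod_{b:B_a}R(g\,b,w)\to R(\alpha(a,g),w\oplus\zeta)
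    \qquad(w:O^{k+1}).
  \end{equation}
  We test this algebra against one of the next higher level. Put
  \[
    \hat L(t,(w,\eta))=L(t,\eta).
  \]
  By Lemma~\ref{lem:L}(a) and~(b), $\hat L$ is a predicate of level
  $k+1$ on $M$, and $(M,\hat L)$ is an algebra, with bound $(k+1,0)$.
  Let $h:(V,R)\to(M,\hat L)$ be a homomorphism, with bound
  $(k+1,\zeta')$, and put $\beta=\omega^{\zeta'}$. We obtain a term
  \begin{equation}\label{eq:uniform}
    R(x,w)\to R(x,(w,0))\to\hat L(h\,x,(w,0)\oplus\zeta')
    =L(h\,x,\beta),
  \end{equation}
  in which $\beta$ is independent of $w$.

  It remains to lift ranked trees to elements of $V$ that satisfy $R$
  at some $w$. Write
  $[\gamma]=(0,\dots,0,\omega^\zeta\cdot\gamma):O^{k+1}$, so that
  $[\gamma]\oplus\zeta=[\gamma+1]$, and put
  \[
    C(t,\gamma)=\sum_{x:V,\ h\,x=t}R(x,[\gamma+1]).
  \]
  This family has a step term. For suppose that for each $b:B_a$ we are
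  given $\delta_b<\gamma$, an element $g\,b$ of $V$ with
  $h(g\,b)=f\,b$, and an element of $R(g\,b,[\delta_b+1])$.
  Monotonicity gives elements of $R(g\,b,[\gamma])$, and
  then~\eqref{eq:R} gives an element of $R(\alpha(a,g),[\gamma+1])$.
  Moreover $h(\alpha(a,g))=\node(a,f)$, as $h$ is a homomorphism.

  By Lemma~\ref{lem:L}(c) and~\eqref{eq:uniform}, we have terms
  $L(t,\beta+1)\to C(t,\beta+1)\to L(t,\beta)$. So $\CS$ stabilises at
  $\beta$.
\end{proof}

\begin{rem}
  The theorem is a relative of Gentzen's result that arithmetic with a
  free predicate symbol proves transfinite induction precisely below
  $\eps$~\cite{Gen43}; see~\cite{Arai23} for provably well-founded
  partial orders. Bounds below $\eps$ are also known for objects
  definable in G\"odel's $T$, such as infinite normal forms and
  computation trees~\cite{Tait65,How80}, dialogue trees~\cite{XS26},
  and searchable sets~\cite{Nor16}. These results concern particular
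  systems of the strength of arithmetic. In Theorem~\ref{thm:main},
  the category $\BC$ is arbitrary, and its logic proves induction for
  formulas far beyond $\eps$. This strength is of no use in producing
  elements of a newly added type. The coordinates in $\CH^\sharp$
  separate type levels as Howard's vectors do~\cite{How70}; they are
  attached here to predicates, so that no normalisation of terms is
  needed.
\end{rem}

\section{Infinite Branching and Lazy Constructors}\label{sec:appl}

\noindent We begin with two sufficient conditions for conservativity.

\begin{cor}\label{cor:positive}
  A signature is conservative, and in particular has an initial
  algebra, in each of the following cases.
  \begin{enumerate}[\upshape(a)]
  \item There is a morphism that assigns to every $a:A$ and
    $n:B_a\to N$ an upper bound in $N$ for the values of $n$.
  \item Coproducts are disjoint, and there are $\beta<\eps$ and
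    $r:I\to O$ such that $r(i)\le\beta$ for all $i$, and
    $r(s(b))<r(i)$ for all $a:A_i$ and $b:B_a$.
  \end{enumerate}
\end{cor}
\begin{proof}
  \emph{(a):} Put $C(t,\gamma)=\sum_{\delta<\omega}L(t,\delta)$. Given
  finite rankings of all children of a node, take an upper bound of
  their ranks and apply Lemma~\ref{lem:L}(a) and~(b). This is a step
  term for $C$. Hence we have terms
  $L(t,\omega+1)\to C(t,\omega+1)\to L(t,\omega)$.

  \emph{(b):} The pairs $(t,r(i))$, with $t$ a tree of sort $i$, form a
  coalgebra for the signature defining $L$. By finality and
  Lemma~\ref{lem:L}(a), there is a term assigning a $\beta$-ranking to
  every tree.
\end{proof}

\begin{rem}
  Case~(a) applies when the $B_a$ are finite cardinals, whose size may
  depend on $a$. It also applies to infinite arities, for instance to
  $(1+1)^N$ in the presence of a maximum functional. Case~(b) places no
  restriction on the arities. For disjoint coproducts, case~(a)
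  contains \cite[Theorem~5.9(a)]{Sch08}. Without disjointness, a
  finite sum of functors of the form $P$ need not be of this
  form~\cite[Remark~5.11]{Sch08}, and the two results then concern
  formally different classes of functors.
\end{rem}

\noindent In $\Set$, the \emph{height} of a well-founded tree is the
least ordinal greater than the heights of its children.

\begin{cor}\label{cor:set}
  Let $\CS$ be a signature in $\Set$. Then $\nabla\CS$ has an initial
  algebra in the quasitopos $\Set^\sharp$ iff the heights of the
  well-founded $\CS$-trees are bounded by an ordinal below $\eps$. For
  $I=1$, this holds iff all arities are finite or no arity is empty.
\end{cor}
\begin{proof}
  A tree has a $\gamma$-ranking iff it is well-founded of height at
  most $\gamma$. A well-founded tree of height greater than $\beta$ has
  a subtree of height $\beta+1$. Thus $\CS$ stabilises at $\beta$ iff
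  all well-founded trees have height at most $\beta$, and
  Theorem~\ref{thm:main} applies.

  Let $I=1$. If no arity is empty, there are no well-founded trees. If
  all arities are finite, all heights are finite. Otherwise, there is
  a well-founded tree, and any sequence of well-founded trees occurs
  among the children of another one. The heights then have no
  countable bound.
\end{proof}

\noindent For example, recursion along an ordinal $\lambda$ is the
signature with $I=\lambda$ that has one constructor of each sort $i$,
taking one argument of each sort below $i$. It is conservative over
$\Set$ iff $\lambda<\eps$. So $\eps$ cannot be replaced by any other
ordinal.

\begin{rem}\label{rem:classical}
  The regular subobjects of an object of $\Set^\sharp$ are the subsets
  of its underlying set, so that $\Set^\sharp$ satisfies excluded
  middle. Since $\nabla$ is logical, choice holds for all types in its
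  image; in particular, the nno admits unique choice. Moreover,
  $\nabla$ preserves coequalisers by Lemma~\ref{lem:total}(b), as
  surjections split. Nevertheless, $X\mapsto1+X^N$ has no initial
  algebra in $\Set^\sharp$.
\end{rem}

\noindent The failure of countable branching does not depend on the
choice of $\Set$ as a base.

\begin{cor}\label{cor:brouwer}
  Let $\BC$ have disjoint coproducts, and let $\top\neq\bot$ in $\BC$.
  Then $X\mapsto1+X^N$ has no weakly initial algebra in $\BC^\sharp$.
\end{cor}
\begin{proof}
  Identify the arity $N$ with $O$. By finality of $M$, define trees
  $t_\gamma$ whose $\delta$-th child is $t_\delta$ if $\delta<\gamma$
  and a leaf otherwise. By finality of $L$, there is a term assigning
  a $(\gamma+1)$-ranking to $t_\gamma$, with leaves ranked $0$.

  Let $C(t,\xi)$ be the formula
  $\forall\gamma.\,t=t_\gamma\Rightarrow\gamma\le\xi$. It has a step
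  term. For suppose that each child of $t_\gamma$ satisfies $C$ at some
  $\delta<\xi$. If $\xi<\gamma$, then $t_\xi$ is such a child, whence
  $\xi\le\delta<\xi$. So $\gamma\le\xi$, the order being decidable.

  Suppose that the signature stabilises at $\beta$. By~\eqref{eq:Z}
  and Lemma~\ref{lem:L}(c), there is a term
  $L(t,\beta+2)\to L(t,\beta)$. Thus $t_{\beta+1}$ has a
  $\beta$-ranking. Lemma~\ref{lem:L}(c), now applied to $C$, gives
  $\beta+1\le\beta$ and hence $\top=\bot$. So the signature does not
  stabilise, and Theorem~\ref{thm:main} applies.
\end{proof}

\noindent In other words,
\begin{quote}
  \emph{the type of countably branching well-founded trees is not
    conservative over any consistent arithmetic pccc with disjoint
    coproducts.}
\end{quote}
A lazy constructor takes an argument of type
$(1\pfun X)\cong\sum_{p:\Omega}X^p$. Its arities have at most one
element, but it can still generate trees of large height.

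\begin{cor}\label{cor:lazy}
  There is a quasitopos with nno and disjoint coproducts in which the
  functor $X\mapsto1+(1\pfun X)$ of lazy lists over the unit type has
  no weakly initial algebra.
\end{cor}
\begin{proof}
  Let $\BC$ be the topos of sheaves on the countable space $E=\eps+1$
  with the order topology. We show that the signature of lazy lists
  does not stabilise in $\BC$. As $\nabla$ is logical, $\BC^\sharp$ is
  then the required quasitopos.

  Choose an injection $\ell:E\to\mathbb N$. The sets
  $U_n=\{x\mid\ell(x)\ge n\}$ are cofinite, hence open, and so are
  truth values in $\BC$. By finality there are global trees $t_n$ such
  that $t_n$ is the lazy constructor applied to the restriction of
  $t_{n+1}$ to $U_{n+1}$. Let $W$ be the least subalgebra of $M$. It is
  initial: in a topos, unique choice shows that the domain of the
  relation $G$ of Lemma~\ref{lem:graph} is a subalgebra, and turns $G$
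  into a homomorphism on $W$.

  Let $V_n\subseteq E$ be the truth value of $t_n\in W$. As $W$ is a
  subalgebra, an open set $H$ is contained in $V_n$ whenever
  $H\cap U_{n+1}\subseteq V_{n+1}$. In particular,
  $V_{n+1}\subseteq V_n$. We claim that each $x\in E$ lies in all
  $V_n$, and argue by induction on the ordinal $x$. For $n\ge\ell(x)$,
  the open set $H=[0,x]$ satisfies
  $H\cap U_{n+1}\subseteq[0,x)\subseteq V_{n+1}$. So $x\in V_n$ for
  these $n$, and hence for all $n$. Thus $t_0$ lies in $W$.

  Suppose that the signature stabilises at $\beta$, and let $Z$ be the
  algebra from the proof of Theorem~\ref{thm:main}. By initiality, the
  inclusion $W\to M$ factors through $Z$, so $t_0$ has a global
  $\beta$-ranking. Unfolding~\eqref{eq:L}, we obtain locally constant
  functions $r_n:U_n\to\eps$ with $r_0=\beta$ and $r_{n+1}<r_n$ on
  $U_{n+1}$. Put $r(x)=r_{\ell(x)}(x)\le\beta$. Each $x$ has a
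  neighbourhood in $U_{\ell(x)}$ on which $r_{\ell(x)}$ is constant.
  Every other point $y$ of this neighbourhood has $\ell(y)>\ell(x)$,
  and therefore $r(y)<r_{\ell(x)}(y)=r(x)$. By induction, $r(x)$ is at
  least the Cantor--Bendixson rank of $x$. But the point
  $\eps=\omega^{\eps}$ has rank $\eps>\beta$, a contradiction.
\end{proof}

\section{Quotients}\label{sec:quot}

\noindent Quasitoposes have coequalisers, which logical functors need
not preserve. If quotients are admitted in the construction of
datatypes, the relevant functors are the \emph{exact} logical functors,
by which we mean those between quasitoposes that also preserve
coequalisers. We show that the boundary is still $\eps$, with rankings
replaced by relations. In this section, \emph{$\BC$ is a quasitopos
  with nno and disjoint coproducts}.

Regular epimorphisms in $\BC$ are stable under pullback. A family $C$
thus has a stable image $\|C\|$, the coequaliser of its kernel pair,
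which is a possibly non-regular subobject of the base. Images are
preserved by exact logical functors. A term $C\to C'$ extends to
$\|C\|$ if $C'$ is \emph{subterminal}, i.e.\ a monomorphism into the
base.

\begin{defi}
  A \emph{rank relation of height $\beta$} on a fixed point $W$ is a
  subterminal family $\rho$ over $W\times O$ such that $\rho(t,\beta)$
  is terminal over $t:W$ and there is a term
  \[
    \rho(\node(a,f),\gamma)\to\prod_{b:B_a}\,
    \Bigl\|\sum_{\delta<\gamma}\rho(f\,b,\delta)\Bigr\|.
  \]
\end{defi}

\begin{thm}\label{thm:quot}
  For a signature $\CS$ in $\BC$, the following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item $\CS$ has a fixed point with a rank relation of some height
    $\beta<\eps$.
  \item $\CS$ has an initial algebra which is preserved by all exact
    logical functors.
  \item $F\CS$ has an initial algebra for every exact logical functor
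    $F:\BC\to\BD$.
  \end{enumerate}
\end{thm}

\noindent For the proof, we modify $\CH^\sharp$ so that all regular
epimorphisms become surjective. The closure operator used for this is
a variant of Friedman's translation~\cite{Fri78}.

\begin{lem}\label{lem:exact}
  Given $\CS$, there is a logic $\CH$ over $\BC$ such that
  $\nabla:\BC\to\Tot\CH$ is exact, and every $\CS$-algebra $W$ for
  which $\nabla W$ is initial is a fixed point with a rank relation of
  height below $\eps$.
\end{lem}
\begin{proof}
  Let $e:Y\to Q$ be a regular epimorphism, with fibres $Y_x$. As
  coproducts are disjoint, a sum of two dependent polynomial functors
  is again one. So Lemma~\ref{lem:final} provides a family $L_e$ over
  $M\times O$ such that, for $t=\node(a,f)$,
  \begin{equation}\label{eq:Le}
    L_e(t,\gamma)\;\cong\;
    \Bigl(\prod_{b:B_a}\sum_{\delta<\gamma}L_e(f\,b,\delta)\Bigr)+
    \Bigl(\sum_{x:Q}\prod_{y:Y_x}\sum_{\delta<\gamma}L_e(t,\delta)\Bigr).
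  \end{equation}
  It is monotone in $\gamma$, and hence a predicate of level $0$ on
  $M$. The two summands give entailments in $\CH^\sharp$, with bound
  $(0,0)$,
  \begin{equation}\label{eq:Le-closed}
    \forall b:B_a.\,L_e(f\,b)\vdash L_e(\node(a,f)),\qquad
    \forall y:Y_x.\,L_e(t)\vdash L_e(t),
  \end{equation}
  over $PM$ and $Q\times M$, respectively.

  On each $\CH^\sharp(X)$, define
  \[
    j\phi=\forall t:M.\,\bigl((\phi\Rightarrow L_e(t))\Rightarrow
    L_e(t)\bigr).
  \]
  By intuitionistic logic, $j$ is inflationary and idempotent,
  preserves finite meets, and commutes with reindexing. The predicates
  with $j\phi\vdash\phi$ therefore form a logic $\CH_e$. Entailment,
  $\top$, $\land$, $\Rightarrow$ and $\forall$ are those of
  $\CH^\sharp$, while $\bot$, $\lor$ and $\exists$ are followed by $j$;
  Cover and Induction are inherited. The predicate $L_e$ belongs to
  $\CH_e(M)$. The second entailment in~\eqref{eq:Le-closed} says that
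  $\top\vdash j\exists_e\top$. By Beck--Chevalley,
  $\top\vdash\exists_{e_0}\top$ thus holds in $\CH_e$ for every
  pullback $e_0$ of $e$.

  On the set of regular epimorphisms, the sets
  $\{e\mid e_0\text{ is a pullback of }e\}$ form a base of a proper
  filter, because $e_0$ and $e_1$ are both pullbacks of $e_0+e_1$. Let
  $\CH$ be the reduced product of the $\CH_e$: predicates are families
  $(\phi_e)_e$, operations are componentwise, and an entailment holds
  if it holds for all $e$ in some member of the filter. This is a
  logic, and $\nabla$ is exact by Lemma~\ref{lem:total}(b).

  Suppose that $\nabla W$ is initial. Then $W$ is a fixed point by
  Lambek's lemma. By~\eqref{eq:Le-closed}, $(M,(L_e)_e)$ is an algebra,
  so there is a homomorphism $h:W\to M$ such that
  $\top\vdash h^*L_e$ in $\CH^\sharp$ for some $e$. Take a bound
  $(0,\zeta)$ and put $\beta=\omega^\zeta$. Setting $w_0=0$, we obtain
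  a term giving an element of $L_e(h\,t,\beta)$ for $t:W$.

  The family
  \[
    D(\gamma)=\prod_{(a,f):PM}\Bigl(L_e(\node(a,f),\gamma)\to
    \prod_{b:B_a}\Bigl\|\sum_{\delta<\gamma}L_e(f\,b,\delta)\Bigr\|\Bigr)
  \]
  is progressive. On the first summand of~\eqref{eq:Le}, the required
  term is immediate. On the second, we are given $x:Q$, and each
  $y:Y_x$ yields an element of the target by $D^{<}(\gamma)$. The
  target is subterminal and $\|Y_x\|$ is terminal, so we can discharge
  $y$. The term $\bot\to D(\gamma)$ exists because $\bot\cong0$. By
  Lemma~\ref{lem:gentzen}, $D^{<}(\beta+1)$ has a global element.
  Hence
  \[
    \rho(t,\gamma)=(\gamma\le\beta)\times\|L_e(h\,t,\gamma)\|
  \]
  is a rank relation of height $\beta$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
  \emph{(a)$\Rightarrow$(b):} Exact logical functors preserve fixed
  points, rank relations and the isomorphism $\bot\cong0$. So it
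  suffices to show that a fixed point $W$ with a rank relation $\rho$
  of height $\beta$ is initial. Let $(X,\alpha)$ be an algebra, and let
  $G$ be the relation between $W$ and $X$ from Lemma~\ref{lem:graph}.
  The family $G_t=\{x\mid G(t,x)\}$ is subterminal, so terms into it
  extend to images. By~\eqref{eq:G} and the defining property of
  $\rho$, it follows that $\prod_{t:W}(\rho(t,\gamma)\to G_t)$ is
  progressive in $\gamma$. Lemma~\ref{lem:gentzen} gives $h:W\to X$
  with $G(t,h\,t)$ for all $t$. By Lemma~\ref{lem:graph}, $h$ is a
  homomorphism, and is the only one.

  \emph{(b)$\Rightarrow$(c)} is immediate.

  \emph{(c)$\Rightarrow$(a):} Put $\BC_0=\BC$, and obtain $\BC_{n+1}$
  from $\BC_n$ and the image of $\CS$ by Lemma~\ref{lem:exact}.
  Coproducts remain disjoint, since $\nabla$ preserves $\bot\cong0$.
  The union of this chain of full exact logical embeddings is a
  quasitopos with nno, and the inclusion of $\BC$ into it is exact
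  logical. By~(c), the union contains an initial algebra $W$. It lies
  in some $\BC_n$, and is initial in the full subcategory $\BC_{n+1}$.
  By Lemma~\ref{lem:exact}, $W$ is a fixed point with a rank relation
  of height below $\eps$ in $\BC_n$. The composite forgetful functor
  $\BC_n\to\BC$ is exact logical and restricts to the identity on
  $\BC$. It takes these data to those required in~(a).
\end{proof}

\section{Conclusion}

\noindent Without unique choice, the inductive datatypes that can be
bootstrapped from sums and natural numbers are exactly those whose
ranked trees stabilise below $\eps$. All other signatures lack initial
algebras in the one extension $\BC^\sharp$, which is a quasitopos
whenever $\BC$ is. Consequently, neither $W$-types nor lazy lists exist
in all quasitoposes with nno. With disjoint coproducts, admitting
quotients replaces rankings by rank relations and leaves the ordinal
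unchanged.

A signature that is not conservative may still have an initial algebra
in a particular category, as it does in every topos with nno.
Similarly, polymorphic axioms such as unique choice at all types
restrict the admissible extensions, and so can make further
declarations conservative. We have not treated such axioms, nor the
question from~\cite{Sch08} of lazy datatypes in the category of
internal complete partial orders.

\end{document}
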